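# A sharp local law for extreme characters of U(∞) and for Gelfand–Tsetlin patterns with arbitrary top row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Kuan found sine, Airy and Pearcey limits for the Plancherel characters of U(∞) in specific scaling regimes. We treat all extreme characters and, in the bulk, all uniformly random Gelfand–Tsetlin patterns with a fixed top row. No scaling regime or limit shape is assumed. One explicit number M governs the bulk: the local statistics are within O(1/M) of a translation-invariant Gibbs measure, this rate is optimal, and M → ∞ is necessary as well as sufficient for a bulk limit. We also prove Airy and Pearcey limits for arbitrary extreme characters under a local condition.

## 1. Results

### Setting

A Gelfand–Tsetlin pattern is an array of integers $x^n_j=\lambda^{(n)}_j-j$, $1\le j\le n$, with $x^{n+1}_{j+1}<x^n_j\le x^{n+1}_j$. The sites $(n,x^n_j)$ are called occupied. We consider two types of random pattern.

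* **Type I.** The uniformly random pattern with a given top row $t_1>\dots>t_N$. We use the sites with $1\le n<N$.
* **Type II.** The infinite pattern attached, as in [BK, §2], to the extreme character of $U(\infty)$ with Voiculescu function
$$\Phi(v)=e^{\gamma^+(v-1)+\gamma^-(v^{-1}-1)}\prod_i\frac{1+\beta_i^+(v-1)}{1-\alpha_i^+(v-1)}\,\frac{1+\beta_i^-(v^{-1}-1)}{1-\alpha_i^-(v^{-1}-1)}.$$
The Plancherel characters are those with $\alpha^\pm=\beta^\pm=0$.

Let $\mathbb H$ be the open upper half-plane and write $P_i=(n_i,x_i)$. For $\xi\in\mathbb H$, let $\mu_\xi$ be the determinantal process on $\mathbb Z^2$ with the incomplete beta kernel
$$B_\xi(P_1,P_2)=\frac1{2\pi i}\int_{\bar\xi}^{\xi}u^{x_2-x_1-1}(1-u)^{n_2-n_1}\,du .$$
The path crosses $(0,1)$ if $n_2\ge n_1$, and $(-\infty,0)$ otherwise. This is the ergodic Gibbs measure on lozenge tilings whose three lozenge densities are proportional to the angles of the triangle $(0,1,\xi)$ [OR, KOS]. In particular $\mu_\xi$ determines $\xi$.

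Fix a site $P_0=(n,x)$. Its **action** is the following function of $z\in\mathbb H$. In type I, put $T=N-n$, $y=x-T+Tz$ and
$$S(z)={\sum_{j=x-T}^{x}}{}'\,\log(y-j)-\sum_{r=1}^N\log(y-t_r),$$
where the prime gives the two end terms weight $\frac12$. In type II, put $u=1-1/z$ and
$$S(z)=\log\Phi(1/u)+(x+\tfrac12)\log u+n\log(1-u).$$
By Lemma 4, $S$ has at most one critical point $\zeta\in\mathbb H$. If there is one, set
$$\xi=1-1/\zeta,\qquad M=(\operatorname{Im}\zeta)^2\,|S''(\zeta)|.$$
Otherwise set $M=0$.

### Previously known results

Borodin and Kuan [BK] proved convergence to $\mu_\xi$ and to the extended Airy and Pearcey processes for Plancherel characters with $\gamma^\pm$ proportional to $n$; see also [BF]. Borodin, Bufetov and Olshanski [BBO] proved a limit shape theorem when $n^{-1}\log\Phi$ converges.

Petrov [P] found the kernel for type I and proved bulk and Airy limits for a class of polygons. Gorin [G] proved the bulk limit, with an $o(1)$ error, for general top rows. He assumes a logarithmic moment bound, and that the critical point in the variable $y/N$ stays in a compact subset of $\mathbb H$. His results also apply in the setting of [BBO]. Aggarwal [A] proved the bulk limit at liquid points of general domains with a macroscopic limit shape.

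Below the macroscopic scale, Gorin and Petrov [GP] gave sufficient conditions for noncolliding walks, and remarked that a necessary and sufficient condition would be much more involved. Himwich [H] obtained the rate $T^{-1/2}$ in a continuous analogue with regular initial data. Edge limits are known for top rows with a limiting profile [DM] and for polygons [AH, HYZ].

### New results

**Theorem 1 (uniform local law with optimal rate).**

(i) For each $L\ge1$ there is a constant $C_L$, depending only on $L$, with the following property. Take any pattern of type I or II and any site $P_0$ with $M\ge C_L$. Then the box $P_0+[-L,L]^2$ lies within the levels of the pattern. The total variation distance between the law of the configuration in this box and the restriction of $\mu_\xi$ is at most
$$C_L\,\frac{\sin(\arg\xi)}{M}.$$

(ii) For each compact $\mathcal C\subset\mathbb H$ there is $c>0$ such that the following holds in type II. If $\xi\in\mathcal C$ and $M\ge1/c$, the law in $P_0+[-2,2]^2$ is at distance at least $c/M$ from the restriction of *every* translation-invariant process.

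**Theorem 2 (necessary and sufficient condition).** Take any sequence of patterns of type I or II and of sites $P_0=(n,x)$ with $n\to\infty$, and with $N-n\to\infty$ in type I. Let $\xi_*\in\mathbb H$. The configuration seen from $P_0$ converges in law to $\mu_{\xi_*}$ if and only if $M\to\infty$ and $\xi\to\xi_*$.

For a Plancherel character, $\xi$ is the root of the cubic $R_{a,b,c}$ of [BK] with $(a,b,c)=(\gamma^+,\gamma^-,x+\frac12)/n$. In their bulk regime $M\asymp n$, so the exact order of their error is $1/n$. In Theorem 1(i), however, $\xi$ may approach the real axis or infinity in any manner.

For the edge, put $W_i(v)=\frac{v^{m+1}}{m+1}-t_iv^2-s_iv$ and
$$\mathcal K_m(1,2)=\frac1{(2\pi i)^2}\int_{X}dv\int_{Y}dv'\,\frac{e^{W_2(v)-W_1(v')}}{v'-v}-\mathbf 1_{t_1>t_2}\frac{e^{-(s_1-s_2)^2/(4(t_1-t_2))}}{\sqrt{4\pi(t_1-t_2)}} .$$

* For $m=2$, $X$ runs from $\infty e^{i\pi/3}$ through $0$ to $\infty e^{-i\pi/3}$, and $Y$ from $\infty e^{-2\pi i/3}$ through $0$ to $\infty e^{2\pi i/3}$.
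* For $m=3$, $X$ runs from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$, and $Y$ from $-i\infty$ to $i\infty$.

Up to conjugation, transposition and a change of coordinates, these are the extended Airy and Pearcey kernels [BK, TW].

**Theorem 3 (Airy and Pearcey limits for all extreme characters).** Take a sequence of extreme characters, real numbers $\bar n>0$ and $\bar x$, and a bounded sequence of real $\tau\ne0,1$. Form $S$ with $(\bar n,\bar x)$ in place of $(n,x)$. Suppose $S'$ has a zero of fixed order $m\ge2$ at $\tau$. Then $m\in\{2,3\}$.

Put $\kappa=\tau(\tau-1)$ and choose a real $\delta$ with $\operatorname{sgn}(\kappa)\,\delta^{m+1}S^{(m+1)}(\tau)=m!$. Let $\Delta$ be the distance from $\tau$ to the set consisting of $0$, $1$ and the other zeros and poles of $S'$. Assume that $\delta/\Delta\to0$. Give a site $(n,x)$ the coordinates
$$t=\frac{\delta^2(n-\bar n)}{2|\kappa|},\qquad s=\frac{\delta\,[(\tau-1)(n-\bar n)-(x-\bar x)]}{|\kappa|}.$$
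Let $P_1,\dots,P_k$ be distinct sites whose coordinates converge to $(t_i,s_i)$, with $n_i=n_j$ whenever $t_i=t_j$. Let $\mathcal E$ be the event that they are all occupied if $\kappa>0$, and all vacant if $\kappa<0$. Then
$$|\kappa/\delta|^k\,\mathbb P(\mathcal E)\longrightarrow\det[\mathcal K_m(i,j)]_{i,j=1}^k .$$

The Airy and Pearcey regimes of [BK] are the case where $S$ is $\bar n$ times a fixed function, so that $\Delta$ is fixed and $|\delta|\asymp\bar n^{-1/(m+1)}$.

The proofs follow Okounkov's scheme of crossing contours [O]. The new ingredient is Lemma 5, which replaces steepest descent paths by curves whose geometry is controlled by absolute constants. Below, $c,C>0$ are absolute unless a dependence is indicated.

## 2. The kernel

Fix $P_0$, and hence the variable $z$. We attach two functions $F_P,G_P$ to each site $P=(n',x')$.

In type I, let $T'=N-n'$, $Q(y)=\prod_r(y-t_r)$ and
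$$f_P(y)=\frac{\prod_{x'-T'<j<x'}(y-j)}{(T'-1)!},\qquad e_P(y)=\frac{T'!}{\prod_{x'-T'\le j\le x'}(y-j)}.$$
Set $F_P(z)=f_P(y)/Q(y)$ and $G_P(z)=Te_P(y)Q(y)$. The *gap* of $P$ is the $z$-interval where $x'-T'<y<x'$.

In type II the gap is $(0,1)$, and
$$F_P(z)=\Phi\Big(\frac z{z-1}\Big)(z-1)^{x'}z^{-x'-n'-1},\qquad G_P(z)=\frac1{z(z-1)F_P(z)}.$$

In both types, the singularities of $F_P$ are real and lie outside the gap, and $F_P=O(z^{-2})$ at infinity. The finite singularities of $G_P$ lie in the closed gap. Moreover
$$F_{P_0}G_{P_0}=\frac1{z(z-1)},\qquad e^{S}=\text{const}\cdot F_{P_0}\sqrt{z(z-1)}.\tag{1}$$

The process is determinantal with kernel $K=D-\varphi$, where
$$D(P_1,P_2)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{F_{P_2}(z)G_{P_1}(w)}{w-z}\,dw\,dz,\qquad \varphi(P_1,P_2)=\mathbf 1_{n_1>n_2}[u^{x_1-x_2}](1-u)^{n_2-n_1}.\tag{2}$$
The $z$-contour encloses exactly the singularities of $F_{P_2}$ to the right of its gap. The $w$-contour is a large circle, and both are positively oriented.

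For type I this is [P, Theorem 5.1]. For type II it is the transposed kernel of [BK, §3], written in the variable $z$. It also follows from type I by the following approximation, which we use again in §5.

By the Vershik–Kerov theorem [VK, OO], each type II pattern is, on any finite set of levels, a limit of type I patterns with $N\to\infty$. Their modified Frobenius coordinates divided by $N$ define Voiculescu functions $\Phi_N$ converging to $\Phi$, locally uniformly away from the singularities of $\Phi$. Frobenius' identity (see [BO]) reads
$$\prod_{j=1}^N\frac{y+j}{y-t_j}=\Phi_N\Big(\frac{z'}{z'-1}\Big),\qquad z'=1+\frac{y+1/2}{N}.$$
For fixed sites $z'\to z$. So $F_{P_2}(z)G_{P_1}(w)$ converges to its type II version on the contours. Likewise $zS'(z)$ converges, locally uniformly in $\mathbb H$ and uniformly near $\infty$.

Finally, let
$$g_{12}=|\xi|^{x_2-x_1}|1-\xi|^{n_2-n_1}.$$
Dividing a kernel by $g_{12}$ does not change its determinants. Integrating over an arc of $|u|=|\xi|$ shows that
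$$|B_\xi/g_{12}|\le1,\qquad B_\xi/g_{12}\to0\ \text{ as }|n_1-n_2|\to\infty .\tag{3}$$

## 3. Uniform contours

### Factorization

Put $g(z)=z(z-1)S'(z)$. In both types,
$$g(z)=-nz+c_0+\int\frac{\nu(da)}{a-z}\tag{4}$$
with $c_0$ real and $\nu$ a finite positive measure of compact support. Indeed, the residues of $S'$ are positive in $(0,1)$ and negative outside $[0,1]$, and $zS'(z)\to-n$. In type II the parameters $\gamma^+,\gamma^-$ contribute atoms of those masses at $1,0$, and summability of the $\alpha$'s and $\beta$'s makes $\nu$ finite. In type II, (4) holds for all real $x$ and $n>0$.

**Lemma 4.** Let $\zeta$ be a zero of $g$ in $\mathbb H$, or a real zero outside $\operatorname{supp}\nu$ with $g'(\zeta)\le0$. Then
$$S'(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z-1)}\,h(z),\qquad h(z)=\int\frac{\tilde\nu(da)}{a-z},$$
where $\tilde\nu$ is a positive measure of mass $n$. In particular $h$ maps $\mathbb H$ into $\mathbb H$. In type I such a $\zeta$ always exists, and it is not a pole of $S'$.

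This is a simple case of the factorization of generalized Nevanlinna functions [DLLS]. It refines the root counts in [P, G].

*Proof.* Let $q(z)=(z-\zeta)(z-\bar\zeta)$. The function
$$g(z)-q(z)\int\frac{\nu(da)}{q(a)(a-z)}$$
is a polynomial of degree at most one. It is zero if $\zeta\in\mathbb H$, and equals $g'(\zeta)(z-\zeta)$ if $\zeta$ is real. So $\tilde\nu=\nu/q$, plus an atom of mass $-g'(\zeta)$ at $\zeta$ in the real case. Letting $z\to\infty$ gives the mass.

In type I, if $\nu$ has $k$ atoms, then $g$ has $k+1$ zeros. Suppose they are all real with $g'>0$. Each of the $k+1$ complementary intervals contains at most one of them. The leftmost contains none, since $g(-\infty)=+\infty$. This is a contradiction. Finally, $|g(0)|=|g(1)|=\frac12$, and the other poles of $S'$ are poles of $g$. ∎

For any holomorphic $h:\mathbb H\to\mathbb H$, the Schwarz–Pick lemma shows that $\log|h|$ is 1-Lipschitz for the hyperbolic metric. Hence
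$$|h(z)|\ge|h(z_0)|\,\frac{\operatorname{Im}z\,\operatorname{Im}z_0}{|z-\bar z_0|^2}.\tag{5}$$

### The arms

Let $\zeta\in\mathbb H$ and a holomorphic $h:\mathbb H\to\mathbb H$ be arbitrary. Define $V$ and $U$ on $\mathbb H$ by
$$V(z)=z+|\zeta-1|^2\log(z-1)-|\zeta|^2\log z,\qquad U'=e^{-3\pi i/4}\,h^{1/2}\,V',$$
with $\arg h^{1/2}\in(0,\pi/2)$. Thus
$$V'(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z-1)}.$$
The function $\operatorname{Im}V$ is bounded below on $\mathbb H$. It is constant on each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$.

The only zero of $U'$ in $\mathbb H$ is the simple zero $\zeta$. Four maximal gradient lines of $\operatorname{Re}U$ issue from it. We call them **arms** and orient them away from $\zeta$. They are disjoint apart from $\zeta$. They alternate between $+$ arms, on which $dU>0$, and $-$ arms, on which $dU<0$.

On a $+$ arm, $\arg dV\in(\frac\pi4,\frac{3\pi}4)$ and $\arg(h\,dV)\in(\frac{3\pi}4,\frac{5\pi}4)$. So on a $\pm$ arm,
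$$\pm\operatorname{Im}dV\ge\frac{|dV|}{\sqrt2},\qquad \mp\operatorname{Re}(h\,dV)\ge\frac{|h\,dV|}{\sqrt2}.\tag{6}$$
The second inequality will give decay of the integrand. The first does not involve $h$, and controls the geometry.

Put $d(z)=\operatorname{dist}(z,\{0,1,\zeta\})$ and $\ell(\gamma)=\int_\gamma|dz|/d(z)$.

**Lemma 5.** The following hold with absolute constants.

(a) An arm has length at most $Cr$ in any disc of radius $r$.

(b) If $z$ lies on a $+$ arm and $w$ on a $-$ arm, then $|z-\bar w|\ge|z-w|\ge c\,(d(z)+d(w))$.

(c) On the arms, $|z-a|\ge c\min(1,|\zeta-a|)$ for $a=0,1$.

(d) If $\gamma$ is a subarc of an arm with $\ell(\gamma)\ge\frac1{100}$, then $\int_\gamma\operatorname{Im}z\,|dz|/d(z)^2\ge c\,\ell(\gamma)$.

(e) One $+$ arm tends to $\infty$ and the other ends in $(0,1)$. One $-$ arm ends in $(-\infty,0)$ and the other in $(1,\infty)$.

*Proof.* For $z\in\overline{\mathbb H}$, let $\mathcal D_z$ be the disc of radius $d(z)/2$ about $z$. On it, $|V'|$ is comparable to $|V'(z)|$. By (6), $\operatorname{Im}V$ is monotone on each arm, and for any set $A$,
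$$\int_{\text{arm}\cap A}|dV|\le\sqrt2\,\operatorname{osc}_{A\cap\mathbb H}\operatorname{Im}V.\tag{7}$$

(a) For a disc about $z$ of radius $r\le d(z)/2$, this follows from (7). In a general disc of radius $r$, the points with $d\ge r$ are covered by $O(1)$ such discs of radius $r/2$. The points with $2^{-j-1}r\le d\le2^{-j}r$ are covered by $O(1)$ such discs of radius $2^{-j-2}r$. Sum over $j\ge0$.

(b) The arm reaches $z$ from the boundary of $\mathcal D_z$. Hence $\operatorname{Im}V(z)-\operatorname{Im}V(\zeta)\ge c|V'(z)|d(z)$. So $\operatorname{Im}V>\operatorname{Im}V(\zeta)$ within distance $c'd(z)$ of $z$, and no $-$ arm comes there. The argument for $w$ is the same.

(c) Let $r=\frac12\min(1,|\zeta-a|)$. On $|z-a|\le r$ we have $|V'|\asymp|\zeta-a|^2/|z-a|$. Integrating along semicircles from $(a,a+r]$ shows that $\operatorname{Im}V$ oscillates by at most $C|\zeta-a|^2$ on this half-disc. By (7), the integral of $|dz|/|z-a|$ over the part of an arm in the half-disc is at most $C$. Arms start outside it, so $|z-a|\ge e^{-C}r$.

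(d) It suffices to treat $\ell(\gamma)=\frac1{100}$. Let $z_0\in\gamma$ and $d_0=d(z_0)$. Then $d\asymp d_0$ on $\gamma$, and its length lies between $d_0/200$ and $d_0/50$. Let $y_*=\max_\gamma\operatorname{Im}z$.

If $y_*\le d_0/4$, the vertical segments from $\gamma$ to $\mathbb R$ lie in $\mathcal D_{z_0}$. Since $\operatorname{Im}V$ is constant on $\mathcal D_{z_0}\cap\mathbb R$, (7) gives $|V'(z_0)|d_0\le C|V'(z_0)|y_*$. So in all cases $y_*\ge cd_0$. A part of $\gamma$ of length at least $c'd_0$ then has $\operatorname{Im}z\ge y_*/2$.

(e) An arm of infinite length tends to $\infty$, by (a). An arm of finite length has an endpoint. This endpoint is real, because $\operatorname{Re}U$ is strictly monotone on the arm and has no other critical point in $\mathbb H$. By (c), each arm therefore ends in one of the four boundary pieces $(-\infty,0)$, $(0,1)$, $(1,\infty)$, $\{\infty\}$.

On a $-$ arm $\int|dV|<\infty$, because $\operatorname{Im}V$ is bounded below. Since $V'(\infty)=1$, such an arm does not tend to $\infty$. Since $\operatorname{Im}V$ is constant on each interval, no piece receives arms of both signs.

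Two arms of the same sign cannot end in the same piece either. They would enclose an arm of the other sign, which would have to end in that piece. So each piece receives exactly one arm, and the signs alternate. ∎

Let $\Gamma^\pm$ be the union of the $\pm$ arms and their complex conjugates. The curve $\Gamma^-$ surrounds $[0,1]$, and we orient it positively. We orient $\Gamma^+$ from $\infty$ through $\zeta$, $(0,1)$ and $\bar\zeta$ back to $\infty$.

Suppose that $\Gamma^+$ crosses the gap of $P_2$ and that $\Gamma^-$ surrounds the closed gap of $P_1$. With $J=F_{P_2}G_{P_1}$, we then have
$$D(P_1,P_2)=\frac1{2\pi i}\int_{\bar\zeta}^{\zeta}J\,dz+E,\qquad E=\frac1{(2\pi i)^2}\int_{\Gamma^+}\!\int_{\Gamma^-}\frac{F_{P_2}(z)G_{P_1}(w)}{w-z}\,dw\,dz.\tag{8}$$
The first path crosses $\mathbb R$ to the right of all poles of $J$.

To prove (8), take as $z$-contour in (2) the curve $\Gamma^+$, truncated at radius $R$ and closed by the circular arc through $+R$. Shrinking the $w$-circle to $\Gamma^-$ produces the residue $J(z)$ exactly when $z$ is outside $\Gamma^-$. These $z$ form a path from $\bar\zeta$ to $\zeta$. Finally let $R\to\infty$, using $F_{P_2}=O(z^{-2})$.

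## 4. Proof of Theorem 1

Let $\eta=\operatorname{Im}\zeta$. Take the arms for the function $h$ of Lemma 4, so that $dS=h\,dV$. Let $P_1,P_2$ lie in the box, and let $M$ be large in terms of $L$.

**Step 1: the size of $M$.** Since $|h(\zeta)|\le n/\eta$,
$$M=\frac{2\eta^3|h(\zeta)|}{|\zeta(\zeta-1)|}\le\frac{2n\eta^2}{|\zeta(\zeta-1)|}\le2n\min(1,2\eta).\tag{9}$$

In type I the poles of $S'$ lie in $T^{-1}\mathbb Z$ and have residues of modulus at most one. Hence
$$M\le\sum_{a\in T^{-1}\mathbb Z}\frac{\eta^2}{|\zeta-a|^2}\le1+\pi T\eta.$$
Also, $\operatorname{Im}S'(\zeta)=0$ says that the two sums defining $S$ have equal weighted sums of $|\zeta-a|^{-2}$ over their singular points $a$. The first has total weight $T$, so $M\le2T$. Thus
$$T\min(1,\eta)\ge cM.\tag{10}$$
So the box lies within the pattern. The endpoints of the gaps of $P_1,P_2$ are within $2L/T$ of $0$ and $1$. By (10) and Lemma 5(c), formula (8) applies.

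Write $F_{P_2}=A_+e^{S}$ and $G_{P_1}=A_-e^{-S}$. By (1), each $A_\pm$ is a constant times a product of $O(L)$ factors $(z-a)^{\pm1}$ or $(z-a)^{-1/2}$. Here $a\in\{0,1\}$ in type II, and $a$ is within $CL/T$ of $\{0,1\}$ in type I. So on the arms,
$$|A_\pm'/A_\pm|\le \frac{C_L}{\min(|z|,|z-1|)}\le \frac{C_L}{d(z)}.\tag{11}$$

**Step 2: near the critical point.** On $|z-\zeta|\le\eta/2$, the factors $h$, $z$, $z-1$ and $z-\bar\zeta$ have logarithmic derivatives $O(1/\eta)$. Hence
$$S'(z)=S''(\zeta)(z-\zeta)\big(1+O(|z-\zeta|/\eta)\big),$$
and the same holds for $U'$. For a small absolute $r_0$, the $+$ arms and the $-$ arms near $\zeta$ therefore form two analytic arcs
$$z=\zeta+\eta e^{i\theta}(s+O(s^2)),\qquad w=\zeta+i\eta e^{i\theta}(t+O(t^2)),\qquad|s|,|t|\le r_0 .$$
These expansions may be differentiated. Call the two arcs the *cores*, and the remaining parts of the arms the *tails*.

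With $r=\sqrt{s^2+t^2}$, (6) gives
$$S(z)-S(w)=-Mbr^2+O(Mr^3),\qquad |b|=\tfrac12,\quad\operatorname{Re}b\ge2^{-3/2}.$$
So the integrand of $E$ on the two cores is a constant of modulus $\eta|J(\zeta)|$ times
$$\left(\frac{e^{-Mbr^2}}{it-s}+O_L\big((1+Mr^2)e^{-cMr^2}\big)\right)ds\,dt .$$
The first term is odd under $(s,t)\mapsto(-s,-t)$, so it integrates to zero. The second integrates to $O_L(1/M)$.

If $z$ is on a core and $w$ on a conjugate core, then $|z-w|\ge\eta$, and the two Gaussian integrals give the same bound. By conjugation symmetry, all pairs of cores together contribute $O_L(\eta|J(\zeta)|/M)$.

**Step 3: the tails.** On a tail, $|\operatorname{Im}(V-V(\zeta))|\ge c\eta^3/|\zeta(\zeta-1)|$ by monotonicity. Hence $|z-\zeta|\ge c\eta$ there. We claim that on the tails
$$\frac{d(z)^2}{|z(z-1)|}\ge\frac{c\,\eta^2}{|\zeta(\zeta-1)|}.$$
If $d(z)=|z-\zeta|$, this follows from $|z-a|\le|\zeta-a|+d(z)\le C|\zeta-a|d(z)/\eta$ for $a=0,1$. If $d(z)=|z-a|$ with $a\in\{0,1\}$, the left side is at least $d/(1+d)\ge c\min(1,\eta)$ by Lemma 5(c). This suffices by the last inequality in (9).

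Combining the claim with (5) at $z_0=\zeta$ gives
$$|S'(z)|\ge\frac{c\,\eta|h(\zeta)|\operatorname{Im}z}{|z(z-1)|}\ge cM\frac{\operatorname{Im}z}{d(z)^2}.$$
Let $\ell(z)$ be the $\ell$-length of the tail up to $z$. By (6), Lemma 5(d) and the decay along the core,
$$\mp\operatorname{Re}(S(z)-S(\zeta))\ge cM(1+\ell(z))\qquad\text{on a $\pm$ tail}.$$
On the other hand, $d(z)\le C\eta e^{\ell(z)}$, and $|A_\pm(z)/A_\pm(\zeta)|\le C_Le^{C_L\ell(z)}$ by (11). Since $|dz|=d(z)\,d\ell$, the integral
$$\int\Big|e^{\pm(S(z)-S(\zeta))}\frac{A_\pm(z)}{A_\pm(\zeta)}\Big|\frac{|dz|}{\sqrt{d(z)}}$$
is at most $C_L\sqrt\eta\,e^{-cM}$ over a tail. Over a core it is at most $C_L\sqrt\eta$.

Lemma 5(b) gives $|z-w|\ge c\sqrt{d(z)d(w)}$, so the rest of $E$ is bounded by products of these integrals. We conclude that
$$|E|\le C_L\,\eta|J(\zeta)|/M.\tag{12}$$

**Step 4: the main term.** Let
$$J_0(z)\,dz=(z-1)^{x_2-x_1-1}z^{x_1-x_2+n_1-n_2-1}dz=u^{x_2-x_1-1}(1-u)^{n_2-n_1}du .$$
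Then $B_\xi=\frac1{2\pi i}\int_{\bar\zeta}^\zeta J_0\,dz-\varphi$, with the path crossing $(1,\infty)$. In type II, $J=J_0$.

In type I, the poles of $J\,dz=f_{P_2}e_{P_1}dy$ form two clusters, within $CL/T$ of $1$ and of $0$. With $T_i=N-n_i$, the residues in the cluster near $1$ sum to
$$\sum_{\substack{k,l\ge0\\k+l=x_1-x_2}}(-1)^k\binom{T_1}k\binom{T_2-1+l}l=[u^{x_1-x_2}](1-u)^{n_2-n_1}=\operatorname*{Res}_{z=1}J_0 .$$
The reflection $y\mapsto-y$, $z\mapsto1-z$ exchanges the clusters, and multiplies both $J$ and $J_0$ by $(-1)^{T_1+T_2}$. So the residues near $0$ sum to $\operatorname{Res}_{z=0}J_0$.

We may therefore integrate $J-J_0$ along any path from $\bar\zeta$ to $\zeta$ that splits neither cluster. Choose a real $a$ with $|a-\operatorname{Re}\zeta|\le2\eta$ and $|a|,|a-1|\ge\eta$. Use the polygonal path through $\bar\zeta$, $a-i\eta$, $a+i\eta$, $\zeta$.

This path has length at most $6\eta$ and stays at distance at least $\eta$ from $0$ and $1$. On it $|J_0|\le C_L|J_0(\zeta)|$, and by (10),
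$$J/J_0=1+O_L\big(T^{-1}+(T\eta)^{-1}\big)=1+O_L(1/M).$$
Together with (8) and (12), this gives in both types
$$|K(P_1,P_2)-B_\xi(P_1,P_2)|\le\frac{C_L\,\eta|J_0(\zeta)|}{M}=C_L\,g_{12}\,\frac{\sin(\arg\xi)}{M}.$$
By (3), the correlation functions in the box differ by at most $C_L\sin(\arg\xi)/M$. Inclusion–exclusion proves (i).

**Step 5: optimality.** Let $\rho(P)=D(P,P)$ be the occupation probability. In type II, shifting $P$ by $(0,1)$ multiplies $F_P$ by $u$, and shifting it by $(1,0)$ multiplies $F_P$ by $1-u$. The function $G_P$ is divided by the same factors. Since
$$\frac{u(z)}{u(w)}-1=\frac{z-w}{z(w-1)},$$
formula (2) gives
$$\rho(P+(0,1))-\rho(P)=-\frac1{2\pi i}\int_{\Gamma^+}\frac{F_P(z)\,dz}z\cdot\frac1{2\pi i}\int_{\Gamma^-}\frac{G_P(w)\,dw}{w-1}.$$

Evaluate both integrals by Laplace's method, using Steps 2 and 3. For $P=P_0$, $P_0+(0,1)$, $P_0+(1,0)$, the result is
$$M^{-1}\Big(\operatorname{Im}(b_1\vartheta)\operatorname{Im}(b_2/\vartheta)+O(M^{-1/2})\Big),\qquad\vartheta=1,\ \xi,\ 1-\xi\ \text{ respectively}.$$
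Here $b_1,b_2$ do not depend on $\vartheta$, $|b_1|\asymp|b_2|\asymp1$, and the constants depend on $\mathcal C$.

The three values of $\arg\vartheta$ are uniformly separated modulo $\pi$. So each of the two imaginary parts can be small for at most one of them. For some $\vartheta$ neither is small, and two sites of the box have occupation probabilities differing by at least $c/M$. This proves (ii). ∎

## 5. Proof of Theorem 2

Sufficiency follows from Theorem 1 and the continuity of $B_\xi$ in $\xi$. We prove necessity.

**Reduction to type I.** In the approximation of §2, $M$ converges, and so does $\xi$ if the limiting $M$ is positive. If the limiting action has a critical point in $\mathbb H$, this is Hurwitz's theorem. If it has none, the approximating critical points, when they exist, are bounded and have $\eta\to0$. Then $M\to0$ by (9). By a diagonal argument we may assume that all patterns are of type I.

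**Three probabilities.** Let
$$p_0(x)=D((n,x),(n-1,x)),\qquad p_1(x)=D((n,x),(n-1,x+1)).$$
The definitions give
$$f_{(n-1,x)}=zf_{(n,x)},\qquad f_{(n-1,x+1)}=(z-1)f_{(n,x)},\qquad e_{(n,x+1)}-e_{(n,x)}=e_{(n-1,x+1)}.\tag{13}$$
Hence $p_0(x)-p_1(x)=\rho(n,x)$ and $p_0(x+1)-p_1(x)=\rho(n-1,x+1)$. Both $p_0$ and $p_1$ vanish for large $x$. With $H(n,x)=\#\{j:x^n_j\ge x\}$, summation gives
$$p_0=\mathbb E[H(n,x)-H(n-1,x+1)],\qquad p_1=\mathbb E[H(n,x+1)-H(n-1,x+1)].$$
By interlacing, both differences lie in $\{0,1\}$ for every $x$. Comparing their values at $x$ and $x+1$, we get
$$1-p_0\ge\mathbb P\big((n-1,x+1)\text{ occupied},\ (n,x)\text{ vacant}\big),$$
$$p_1\ge\mathbb P\big((n,x+1)\text{ occupied},\ (n-1,x+1)\text{ vacant}\big).$$

Both events have positive probability under $\mu_{\xi_*}$. Otherwise translation invariance would force the occupation variables along a whole line to coincide almost surely, contradicting the decay in (3). So convergence to $\mu_{\xi_*}$ implies
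$$\rho(P_0)\to\frac{\arg\xi_*}{\pi}\in(0,1),\qquad\limsup p_0<1,\qquad\liminf p_1>0.\tag{14}$$

Let $\zeta^\circ\in\overline{\mathbb H}$ and $h$ be given by Lemma 4, and put
$$\Lambda=(1+|\zeta^\circ|)^2|h(i)|.$$
By (5), $|S'|=O(\Lambda)$ on compact subsets of $\mathbb H$.

**Lemma 6.** If (14) holds and $\Lambda\to\infty$, then $\zeta^\circ$ eventually stays in a compact subset of $\mathbb H$.

*Proof.* Otherwise $\zeta^\circ\to\tau\in\mathbb R\cup\{\infty\}$ along a subsequence. If $\zeta^\circ\in\mathbb H$, put $\epsilon=0$. If $\zeta^\circ$ is real, choose a small $\epsilon>0$, tending to zero along the sequence. Use the arms for $h$ and $\zeta=\zeta^\circ+i\epsilon$.

Outside the disc $|z-\zeta^\circ|\le10\epsilon$, the ratio $S'/(hV')$ is within $1/99$ of $1$. Inside it, $\int|dS|$ over the arms is as small as we like for small $\epsilon$. This follows from Lemma 5(a), since $S'$ is regular at $\zeta^\circ$.

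Let $\sigma(z)$ be the integral of $|h\,dV|$ along the arm up to $z$, omitting this disc. By (6), for $z$ on a $+$ arm and $w$ on a $-$ arm,
$$|e^{S(z)-S(w)}|\le2e^{-(\sigma(z)+\sigma(w))/2}.$$

Apply (8) to $p_0$ if $\tau=0$, to $p_1$ if $\tau=1$, and to $\rho(P_0)$ otherwise. By (1) and (13), the corresponding functions $J$ are $\frac1{z-1}$, $\frac1z$ and $\frac1{z(z-1)}$. The main terms are respectively
$$\frac{\arg(\zeta-1)}\pi\to1,\qquad\frac{\arg\zeta}\pi\to0,\qquad\frac{\arg(1-1/\zeta)}\pi\to0\text{ or }1 .$$
So (14) is contradicted once we show that $E\to0$. By conjugation symmetry and Lemma 5(b), it suffices to bound the integral over pairs of arms of
$$e^{-(\sigma(z)+\sigma(w))/2}\,\frac{|J(z)|\,|z(z-1)|^{1/2}}{|w(w-1)|^{1/2}\,(d(z)+d(w))}.$$
We bound the fraction by $C\psi(z)\psi(w)$, and show that $\int e^{-\sigma/2}\psi\,|dz|\to0$ on each arm.

*Case $\tau=\infty$.* By Lemma 5(c) we may take $\psi(z)=(1+|z|)^{-1}d(z)^{-1/2}$. By Lemma 5(a), $\int\psi\,|dz|$ is bounded, and the region $|z|\ge R$ contributes $O(R^{-1/2})$.

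An arm that reaches $|z|\le R$ first crosses the annulus $R\le|z|\le2R$. There $|hV'|\ge c_R\Lambda\operatorname{Im}z/d^2$, by (5) with $z_0=i$. The crossing has $\ell\ge\log2$, so Lemma 5(d) gives $\sigma\ge c_R\Lambda$ on $|z|\le R$. Let $\Lambda\to\infty$ and then $R\to\infty$.

*Case $\tau$ finite.* Constants may now depend on $\tau$. Lemma 5(c) gives $|z-a|\ge c(|\zeta-a|+|z-\zeta|)$ on the arms, for $a=0,1$. In particular $d(z)\asymp|z-\zeta|$.

We may take $\psi(z)=|z-\zeta|^{-1/2}$. This is clear if $\tau\ne0,1$. If $\tau=a\in\{0,1\}$, put $s=|z-\zeta|$ and $t=|w-\zeta|$. The fraction is then at most
$$\frac{C}{s+t}\Big|\frac{z-a}{w-a}\Big|^{1/2}\le\frac{C(1+s/t)^{1/2}}{s+t}\le\frac C{\sqrt{st}}.$$

The region $|z-\zeta|\le r$ contributes $O(r^{1/2})$ to $\int\psi\,|dz|$. Where $|z-\zeta|\ge r/2$, (5) gives $|hV'|\ge c_r\Lambda\operatorname{Im}z/d^2$. By Lemma 5(d),
$$\sigma(z)\ge c_r\Lambda\log(2|z-\zeta|/r)\qquad\text{for }|z-\zeta|\ge r.$$
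By Lemma 5(a), the contribution of this region tends to zero as $\Lambda\to\infty$. Now let $r\to0$. ∎

**End of the proof.** Suppose $\Lambda$ is bounded along a subsequence. Choose integers $L\to\infty$ so slowly that $L/T\to0$ and the configuration seen from $(n,x+L)$ still converges to $\mu_{\xi_*}$. The action $\tilde S$ of this site satisfies
$$\tilde S'(z)=S'(z+L/T)+L\Big(\frac1{z-1}-\frac1z+o(1)\Big)$$
locally uniformly in $\mathbb H$. So $\tilde S'/L\to1/(z(z-1))$. The corresponding $\tilde\Lambda$ tends to infinity, while $\tilde S'$ eventually has no zero in any given compact subset of $\mathbb H$. This contradicts Lemma 6.

Hence $\Lambda\to\infty$. By Lemma 6, $\zeta^\circ$ stays in a compact subset of $\mathbb H$. Then $M\asymp\Lambda\to\infty$ by (5) and (9). By Theorem 1, every limit point $\xi'$ of $\xi$ satisfies $\mu_{\xi'}=\mu_{\xi_*}$. Therefore $\xi\to\xi_*$. ∎

## 6. Proof of Theorem 3

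The symmetry $x\mapsto-x-n-1$, $\Phi(v)\mapsto\Phi(1/v)$ acts by $z\mapsto1-z$ and $\delta\mapsto-\delta$, and preserves $(t,s)$. Passing to subsequences, we may assume that either $\tau>1$ throughout or $0<\tau<1$ throughout. Constants may depend on the bounds for $\tau$, $t_i$ and $s_i$. Write $z=\tau+\delta v$.

**The local limit of the action.** Lemma 4 gives
$$S'(z)=\frac{(z-\tau)^2}{z(z-1)}\,h(z),$$
with $\tilde\nu$ supported at distance at least $\Delta$ from $\tau$. Since $h'(\tau)>0$, we have $m\le3$, and a real $\delta$ exists.

If $m=2$, the function $h/h(\tau)$ omits $(-\infty,0]$ on $|z-\tau|<\Delta$. Its logarithm has bounded imaginary part, so $h(z)/h(\tau)=1+O(|z-\tau|/\Delta)$ for $|z-\tau|\le\Delta/2$. If $m=3$, then on the same disc
$$\frac{h(z)}{z-\tau}=\int\frac{\tilde\nu(da)}{(a-\tau)(a-z)}=h'(\tau)\big(1+O(|z-\tau|/\Delta)\big).$$
In both cases $\delta^3h(\tau+\delta v)/|\kappa|\to v^{m-2}$ locally uniformly.

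The action $S_P$ of a site with coordinates $(t,s)$ satisfies the exact identity
$$\delta\,(S_P'-S')(z)=-(s+2tv)\frac{|\kappa|}{z(z-1)}.\tag{15}$$
Hence $\operatorname{sgn}(\kappa)\,(S_{P_i}(z)-S_{P_i}(\tau))\to W_i(v)$ locally uniformly in $v$.

**The local limit of the contours.** Use the arms for $h$ and $\zeta=\tau+i\epsilon$, where $\epsilon/\delta\to0$. Suitably normalized, $U-U(\zeta)$ converges to a multiple of $v^{(m+4)/2}$. So in any fixed half-annulus $r\le|v|\le R$, the level set $\operatorname{Im}U=\operatorname{Im}U(\zeta)$ eventually consists of three arcs. Together with their conjugates, they converge in $C^1$ to the rays
$$\arg v=\pm\tfrac\pi4,\ \pm\tfrac{7\pi}{12},\ \pm\tfrac{11\pi}{12}\quad(m=2),\qquad\arg v=\pm\tfrac{3\pi}{14},\ \pm\tfrac\pi2,\ \pm\tfrac{11\pi}{14}\quad(m=3).$$

Three arms end in boundary pieces not containing $\tau$. Each must use one of these arcs, and so none can return. The fourth arm stays in $|v|<r$.

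By Lemma 5(e), the picture in the $z$-plane is as follows.

* If $\tau>1$, then $\Gamma^-$ follows the middle rays upwards. The upper half of $\Gamma^+$ enters on the right ray and leaves on the left one.
* If $0<\tau<1$, then $\Gamma^+$ follows the middle rays downwards. The upper half of $\Gamma^-$ enters on the right ray and leaves on the left one.

**Domination.** On the parts of the arms with $|v|\ge R\ge1$, Lemma 5(c) gives $d(z)\asymp|z-\tau|$. Put
$$\Theta(z)=\frac{|\kappa|\,|v|^2}{|z(z-1)|}.$$
Then $\Theta\ge\frac14$, because $|z-a|\le2|\tau-a||v|$ for $a=0,1$. From (5) at $z_0=\tau+iR|\delta|$, and from (15), we eventually have
$$|S'|\ge cR\,\Theta\,\frac{\operatorname{Im}z}{d^2},\qquad|S_P'-S'|\le\frac{C\Theta}{d},$$
with $c,C$ independent of $R$.

Cut these parts of the arms into consecutive arcs with $\ell=\frac1{100}$. On each arc $\Theta$ varies by a bounded factor, and $S'/(hV')=1+o(1)$. By (6) and Lemma 5(d), $\mp\operatorname{Re}S$ is increasing and gains at least $cR\Theta$ along each arc. The variation of $S_P-S$ along it is at most $C\Theta$. Fixing $R$ large and summing, we obtain
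$$|e^{\pm(S_P(z)-S_P(\tau))}|\le C\min(1,|v|^{-2})\qquad\text{on the $\pm$ arms}.$$

Also $|z(z-1)|\ge c|\kappa|$ on the arms, by Lemma 5(c). With Lemma 5(a) and (b), this shows that small and large values of either variable contribute uniformly little to the rescaled integral $E$. We may therefore pass to the limit under the integral sign.

**The double integral.** Put $\xi=1-1/\tau$ and
$$\tilde g_{12}=\xi^{x_2-x_1}(1-\xi)^{n_2-n_1}=\kappa F_{P_2}(\tau)G_{P_1}(\tau).$$
Let $I(1,2)$ be the double integral term of $\mathcal K_m(1,2)$. We obtain
$$\Big|\frac\kappa\delta\Big|\frac E{\tilde g_{12}}\longrightarrow\begin{cases}I(1,2),&\tau>1,\\-I(2,1),&0<\tau<1.\end{cases}$$
Here we rotated the limiting rays to $X$ and $Y$ within their sectors of decay. For $m=2$ the rays $\pm\frac{11\pi}{12}$ lie in the same sector and cancel. If $\delta<0$, the middle contour is reversed in the $v$-plane, which turns the Jacobian $\delta$ into $|\delta|$.

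**The remaining term.** The integral of $J$ over the segment $[\bar\zeta,\zeta]$ is $O(\epsilon|\tilde g_{12}/\kappa|)$, which is negligible. Up to this error, the first term in (8) is $0$ if $\tau>1$. If $0<\tau<1$, it is
$$\operatorname*{Res}_{z=1}J=[u^{x_1-x_2}](1-u)^{n_2-n_1}=:\Pi.$$
So, up to the same error, for $\tau>1$ the kernel is $E-\mathbf 1_{n_1>n_2}\Pi$. For $0<\tau<1$ the kernel of the vacant sites is
$$\mathbf 1_{P_1=P_2}-K=-E-\mathbf 1_{n_2>n_1}\Pi.$$

When the indicator is nonzero, $\Pi/\tilde g_{12}$ is the probability of the value $x_1-x_2$ for the law with generating function
$$y\mapsto\Big(\frac{1-\xi y}{1-\xi}\Big)^{n_2-n_1}.$$
This law is negative binomial in the first case and binomial in the second. Its mean is $(1-\tau)(n_2-n_1)$. Its variance is
$$|\kappa(n_2-n_1)|\sim2|t_1-t_2|\kappa^2/\delta^2,$$
which tends to infinity because $|\kappa|\ge\Delta/2$. The value $x_1-x_2$ differs from the mean by $(s_2-s_1+o(1))|\kappa|/\delta$.

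Since $\tau$ is bounded, the de Moivre–Laplace local limit theorem (Stirling's formula) applies. It shows that $|\kappa/\delta|\,\Pi/\tilde g_{12}$ converges to the Gaussian term of $\mathcal K_m$. Thus the rescaled and conjugated kernel converges to $\mathcal K_m$ or to its transpose. Taking determinants proves the theorem. ∎
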